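# Sparse low-rank matrix sensing beyond peakiness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Wu and Bresler showed that a sparse rank-one matrix can be recovered efficiently from nearly the minimal number of Gaussian measurements if both of its factors have a dominant entry. We treat all sparse rank-one matrices $uv^*$, in all dimensions. For an explicit quantity $\Gamma(u,v)$, we give a polynomial-time stable recovery algorithm that uses $O(\Gamma\log n)$ measurements. We prove a lower bound for low-degree polynomial estimators that matches this up to logarithmic factors. We also strengthen the original uniform theorem in every rank: only one factor needs to be concentrated, and the condition number plays no role. For row-sparse matrices with at most $\sqrt{rn_2/\log(en_1)}$ nonzero rows, the optimal $O(rn_2)$ measurements suffice with no further assumption.

## 1. Setting and previous results

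Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and let $\langle A,B\rangle=\operatorname{tr}A^*B$. Let $\Sigma(r,s_1,s_2)$ be the set of matrices in $\mathbb F^{n_1\times n_2}$ with rank at most $r$, at most $s_1$ nonzero rows and at most $s_2$ nonzero columns. For $X$ in this set, with $r\le s_i\le n_i$, we observe
$$b=\mathcal A(X)+z,\qquad \mathcal A(X)=(\langle M_l,X\rangle)_{l=1}^m .$$
The $M_l$ have independent centered Gaussian entries of variance $1/m$, circular when $\mathbb F=\mathbb C$. Put
$$s=\max(s_1,s_2),\quad n=n_1+n_2,\quad L=\log(en),\quad \ell=\max_i\log(en_i/s_i).$$

We write $H_k(x)$ for the vector that keeps the $k$ largest entries of $x$, and $\|x\|_{[k]}=\|H_k(x)\|$. Coordinate projections are denoted by $\Pi_S$, and $P_W$ is the orthogonal projection onto $W$. The letters $C,c$ denote positive absolute constants. As in [1], running times assume exact arithmetic and exact singular value decompositions.

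The best previous results known to me are the following.

* **Lee, Wu and Bresler [1].** Sparse power factorization stably recovers all sparse $uv^*$ with unit factors satisfying $\|u\|_\infty,\|v\|_\infty\ge0.78$ from $Cs\ell$ measurements. If $s_2=n_2$, only $u$ needs a peak. For a fixed matrix of rank $r$, they use $Crs\ell$ measurements. They then assume a condition number at most $4$, and that both singular factors have an $r\times r$ submatrix with least singular value at least $0.9$. They ask whether near-minimal recovery without peaks is intractable.
* **Geppert, Krahmer and Stöger [2].** In rank one, if $\|u\|_\infty\ge\mu$ and $\|v\|_{[k]}\ge\xi$, then $C\max(\xi^{-4}\mu^{-4},k\xi^{-2})s\ell$ measurements suffice.
* **Without peaks**, the known efficient bound is $\min(s_1s_2,rn)$ up to logarithms. Combining the usual convex penalties does not improve it [3]. Other near-optimal guarantees for efficient methods are local or need specially designed measurements; see [4, 5, 6].
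* **Xu, Wang and Eldar [7]** study a different model, sparse canonical correlation analysis. They obtain the sufficient sample size $CL\max_{k\le s}k/(\|u\|_{[k]}^2\|v\|_{[k]}^2)$ by growing the supports gradually.

## 2. New results

### A uniform theorem in every rank

Call $X$ **$(p,\mu)$-concentrated** if
$$\max_{|S|\le p}\|\Pi_SXR\|_F\ge\mu\|XR\|_F\qquad\text{for all }R\in\mathbb F^{n_2\times n_2}.$$
This depends only on the column space of $X$. It holds in each of these cases:

* $X=uv^*$ with $\|u\|=1$ and $\|u\|_{[p]}\ge\mu$, whatever $v$ is.
* Some $p$ rows of the left singular factor form a matrix with full column rank and least singular value at least $\mu$.
* $p=s_1$ and $\mu=1$, for every $X\in\Sigma(r,s_1,s_2)$.

With $L_1=\log(en_1)$, define
$$d_0=r(s_1+s_2)+s_1\log\frac{en_1}{s_1}+s_2\log\frac{en_2}{s_2},$$
$$d_1=ps_2\log\frac{en_2}{s_2},\qquad d_2=rn_2+p\sqrt r\,\big(\sqrt{n_2L_1}+L_1\big).$$

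**Theorem 1.** Let $1\le p\le s_1$, $0<\mu\le1$ and
$$m\ge C\mu^{-2}\big(d_0+\min(d_1,d_2)\big).$$
With probability at least $1-4e^{-c\mu^2m}$, the following holds simultaneously for all $(p,\mu)$-concentrated $X\in\Sigma(r,s_1,s_2)$ and all $z$. The algorithm of Section 4, run with any tolerance $\eta>0$, satisfies
$$\|X_t-X\|_F\le2^{-t}\|X\|_F+40(\|z\|+\eta)/\mu\qquad(t\ge0).$$
Each iteration takes polynomial time, with polylogarithmic dependence on $1/\eta$. If $r=1$ and $\|z\|+\eta\le\mu\|X\|_F/320$, a second phase achieves error $2^{-t}\|X\|_F+40\|z\|$.

In rank one, this replaces the factor $\mu^{-4}$ of [2] by $\mu^{-2}$ and removes the concentration hypothesis on the second factor. In rank $r$, taking $p=r$ gives the sample size of [1]. The hypotheses of [1] on the right factor, the condition number and the noise level all disappear, and the guarantee becomes uniform in $X$.

Taking $p=s_1$, $\mu=1$ and $s_2=n_2$ removes peakiness altogether.

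**Corollary.** All matrices of rank at most $r$ with at most $s_1$ nonzero rows can be recovered uniformly, stably and in polynomial time from
$$C\big(r(s_1+n_2)+s_1\sqrt{rn_2L_1}+s_1\sqrt r\,L_1\big)$$
Gaussian measurements. If $s_1\le\sqrt{rn_2/L_1}$, this is $O(rn_2)$, which is optimal.

For the last statement, $r\le s_1\le\sqrt{rn_2/L_1}$ forces $s_1,L_1\le n_2$. Optimality holds because the class contains a linear space of dimension $rn_2$.

### The sample complexity of every rank-one matrix

For a unit vector $x\in\mathbb F^N$, let
$$\Phi_x(k)=\max\Big\{\|x\|_{[k]}^2,\ \min\big(1,\sqrt{k/N}\big)\Big\}.$$
For $s$-sparse unit vectors $u\in\mathbb F^{n_1}$ and $v\in\mathbb F^{n_2}$, let
$$\boxed{\ \Gamma=\Gamma(u,v)=\max_{1\le k\le s}\frac{k}{\Phi_u(k)\,\Phi_v(k)}\ }$$

**Theorem 2.** Fix a nonzero multiple $X$ of $uv^*$, and let $m\ge C\Gamma L$. Assume that $z$ is conditionally independent of $\mathcal A$ given $\mathcal A(X)$; for example, $z$ may be fixed. With probability at least $1-n^{-10}$, the following holds. If $\|z\|\le\|\mathcal A(X)\|/10$, then the polynomial-time algorithm of Section 5 satisfies
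$$\|X_t-X\|_F\le2^{-t}\|X\|_F+40\|z\|\qquad(t\ge0).$$
Its only inputs are $\mathcal A$, $b$ and $s$.

**Theorem 3.** Fix any $s$-sparse unit vectors $u,v$. Let $X=(O_1u)(O_2v)^*$, where $O_1,O_2$ are independent uniform signed permutation matrices, with uniform phases in place of signs over $\mathbb C$. Let $z$ be independent Gaussian noise with entry variance $\sigma^2/m$, where $0<\sigma\le1$. If $D\ge1$ and
$$m\le c\,\sigma^4\,\Gamma/D^4,$$
then every matrix-valued polynomial $f$ of degree at most $D$ in the real coordinates of $(\mathcal A,b)$ satisfies
$$\mathbb E\|f(\mathcal A,b)-X\|_F^2\ge1-1400\,s/\Gamma .$$

The zero estimator has error $1$. So when $\Gamma\gg s$ and $\sigma$ is constant, polynomials of polylogarithmic degree do asymptotically no better than zero until $m$ is within a polylogarithmic factor of $\Gamma$. When $\Gamma=O(s)$, Theorem 2 is already within a logarithm of the number of parameters.

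To read these results, put $a_i=\min(s_i,\sqrt{n_i})$. If $u$ is $s_1$-sparse and $v$ is $s_2$-sparse, then
$$s\le\Gamma\le\max(s,a_1a_2). \tag{1}$$
The lower bound is the term $k=s$. The upper bound follows because, for $k\le s$, we have both $\Phi_u(k)\ge k/s$ and $\Phi_u(k)\ge\min(1,\sqrt k/a_1)$, and likewise for $v$. Flat vectors, whose nonzero entries have equal modulus, attain the upper bound at $k=1$ or $k=s$. Here are three consequences.

* The worst-case threshold in the sense of Theorems 2 and 3 is $s+\min(s_1,\sqrt{n_1})\min(s_2,\sqrt{n_2})$, up to logarithms. This answers the question of [1] within the low-degree framework.
* The term $\sqrt{k/N}$ can give a polynomial gain. Take $n_1=n_2=N$ and flat factors with $s_1=N^{0.3}$, $s_2=N^{0.8}$. Then $\Gamma=N^{0.8}=s$. The previous bound for this problem is $N$, and the expression of [7] is $N^{1.1}$, up to logarithms.
* The factor $\mu^{-2}$ in Theorem 1 is matched by Theorem 3. Indeed, flat factors with $s_1=\mu^{-2}\le s_2$ and $n_i\ge s_i^2$ have $\Gamma=\mu^{-2}s$.

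**Scope.** Theorem 2 concerns a fixed signal, while Theorem 1 is uniform and allows adversarial noise. Theorem 3 is unconditional for polynomial estimators, but it is only evidence of hardness for general algorithms. I do not determine the threshold for each individual matrix of rank $r\ge2$.

**Sources of ideas.** Section 3 is a form of iterative hard thresholding with inexact projections, as discussed in [4]. Section 4 uses the Fantope relaxation from sparse PCA [8]. Section 5 uses truncated power steps [9] with growing supports [7]; the new element is switching between linear and quadratic steps. Section 6 adapts the cumulant method of Schramm and Wein [10] from additive noise to random measurements.

## 3. A common iteration

For a subset $\mathcal T$ of the Frobenius unit ball, put
$$\|Z\|_{\mathcal T}=\sup_{T\in\mathcal T}|\langle T,Z\rangle|,\qquad w(\mathcal T)=\mathbb E\|G\|_{\mathcal T},$$
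where $G$ is standard Gaussian. We use three standard facts [11, Chapters 4, 5 and 9].

**(G1)** If $G$ is an $a\times a'$ standard Gaussian matrix, then with probability at least $1-Ce^{-t^2}$,
$$\|G\|\le C(\sqrt a+\sqrt{a'}+t),\qquad \|GG^*-a'I\|\le C\big(\sqrt{a'}(\sqrt a+t)+(\sqrt a+t)^2\big).$$

**(G2)** By Gaussian concentration, $w(\bigcup_{i\le M}\mathcal T_i)\le\max_iw(\mathcal T_i)+C\sqrt{\log M}$.

**(G3)** If $0<\delta<1$ and $m\ge C\delta^{-2}w(\mathcal T)^2$, then with probability at least $1-4e^{-c\delta^2m}$,
$$|\langle\mathcal AT,\mathcal AT'\rangle-\langle T,T'\rangle|\le\delta\qquad\text{for all }T,T'\in\mathcal T. \tag{2}$$

Fact (G3) is the matrix deviation inequality applied to the matrices $T\pm T'$, followed by polarization. Over $\mathbb C$, include $T\pm iT'$ and apply the inequality to $\sqrt2\operatorname{Re}\mathcal A$ and $\sqrt2\operatorname{Im}\mathcal A$ separately.

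Let $\mathcal T_0$ be the intersection of $\Sigma(3r,2s_1,3s_2)$ with the unit ball. On a fixed row and column support, the supremum defining the width is at most $\sqrt{3r}$ times the operator norm of a Gaussian submatrix. Hence (G1) and (G2) give
$$w(\mathcal T_0)^2\le Cd_0. \tag{3}$$

We also need an elementary thresholding bound. Suppose $x$ is $k$-sparse, and let $S$ be the union of the supports of $x$ and $H_k(y)$. Since $H_k(y)$ is a best $k$-sparse approximation of $\Pi_Sy$,
$$\|H_k(y)-x\|\le2\|\Pi_S(y-x)\|. \tag{4}$$
The same holds for matrices, with rows in place of entries.

A **subspace rule** maps each matrix $Y$ to a subspace $W\subseteq\mathbb F^{n_2}$ of dimension at most $2r$, supported on at most $2s_2$ coordinates. Given a rule, start from $X_0=0$ and repeat:

1. Form $Y_t=X_t+\mathcal A^*(b-\mathcal AX_t)$.
2. Apply the rule to $Y_t$, obtaining $W$.
3. Obtain $X_{t+1}$ by keeping the $s_1$ rows of $Y_tP_W$ with largest norm.

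**Lemma 4.** Let $\mathcal T\supseteq\mathcal T_0$, let $0<\mu\le1$, and suppose (2) holds with $\delta=\mu/20$. Suppose that, for some $\eta\ge0$ and every $Y$, the rule satisfies
$$\|X(I-P_W)\|_F\le8(\|Y-X\|_{\mathcal T}+\eta)/\mu. \tag{5}$$
Then $\|X_t-X\|_F\le2^{-t}\|X\|_F+40(\|z\|+\eta)/\mu$.

*Proof.* Put $\epsilon=\|Y_t-X\|_{\mathcal T}$. We have $X-X_t\in\Sigma(3r,2s_1,3s_2)$ and
$$Y_t-X=(\mathcal A^*\mathcal A-I)(X-X_t)+\mathcal A^*z.$$
Thus (2) gives $\epsilon\le\delta\|X-X_t\|_F+2\|z\|$.

For $|S|\le2s_1$, the matrix $T=\Pi_S(Y_t-X)P_W$ lies in $\Sigma(2r,2s_1,2s_2)$. So $\|T\|_F^2=\langle T,Y_t-X\rangle\le\epsilon\|T\|_F$. By (4), $\|X_{t+1}-XP_W\|_F\le2\epsilon$. Adding (5),
$$\|X_{t+1}-X\|_F\le10(\epsilon+\eta)/\mu\le\tfrac12\|X_t-X\|_F+20(\|z\|+\eta)/\mu .$$
Iterating this inequality proves the lemma. ∎

**Lemma 5.** Let $X$ have rank one. Let $x$ be an $s_1$-sparse unit vector with $\|X^*x\|\ge\|X\|_F/4$. Then the rule $W=\operatorname{span}H_{s_2}(Y^*x)$ satisfies (5) with $\mathcal T=\mathcal T_0$, $\mu=1$ and $\eta=0$.

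*Proof.* Testing against matrices $xy^*$ gives $\|(Y-X)^*x\|_{[2s_2]}\le\|Y-X\|_{\mathcal T_0}$. By (4),
$$\|(I-P_W)X^*x\|\le2\|Y-X\|_{\mathcal T_0}.$$
Since $X$ has rank one, the left side equals $\|X(I-P_W)\|_F\,\|X^*x\|/\|X\|_F$. ∎

## 4. Proof of Theorem 1

### An auxiliary norm

Choose $i\in\{1,2\}$ with $d_i$ minimal. Define two convex sets of Hermitian $n_1\times n_1$ matrices:
$$\mathcal F_1=\{F\text{ diagonal}:0\preceq F\preceq I,\ \operatorname{tr}F\le p\},$$
$$\mathcal F_2=\Big\{F:0\preceq F\preceq I,\ \operatorname{tr}F\le r,\ \sum_{j,k}|F_{jk}|\le p\sqrt r\Big\}.$$
Put $\mathsf N(Z)=\max_{F\in\mathcal F_i}\|F^{1/2}Z\|_F$. This is a norm, and multiplying $Z$ on the right by an orthogonal projection does not increase it.

If $Z$ has rank at most $r$ and $|S|\le p$, then $\mathsf N(Z)\ge\|\Pi_SZ\|_F$. For $i=1$, take $F=\Pi_S$. For $i=2$, take the orthogonal projection onto the column space of $\Pi_SZ$. It is supported on $S\times S$ and has Frobenius norm at most $\sqrt r$, so it belongs to $\mathcal F_2$. Therefore every $(p,\mu)$-concentrated $X$ satisfies
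$$\mathsf N(XR)\ge\mu\|XR\|_F\qquad\text{for all }R. \tag{6}$$

Let $\mathcal T_1$ consist of the matrices in the unit ball that have at most $p$ nonzero rows, each $2s_2$-sparse. Counting supports and using (G2) gives
$$w(\mathcal T_1)^2\le C\big(p\log(en_1/p)+d_1\big)\le C(d_0+d_1).$$
Let $\mathcal T_2=\{F^{1/2}Z:F\in\mathcal F_2,\ \|Z\|_F\le1\}$. Then
$$w(\mathcal T_2)^2\le\mathbb E\max_{F\in\mathcal F_2}\operatorname{tr}(FGG^*)\le rn_2+p\sqrt r\ \mathbb E\max_{j,k}|(GG^*-n_2I)_{jk}|\le Cd_2 .$$
The last step applies (G1) to each pair of rows of $G$ and takes a union bound.

Set $\mathcal T=\mathcal T_0\cup\mathcal T_i$. By (3) and (G3), property (2) holds with $\delta=\mu/20$ with the probability stated in the theorem. The rest of the proof is deterministic.

### The subspace rule

Given $Y$, let $\widetilde Y$ be obtained by applying $H_{s_2}$ to each row if $i=1$. Let $\widetilde Y=Y$ if $i=2$. In both cases,
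$$\mathsf N(\widetilde Y-X)\le2\|Y-X\|_{\mathcal T}. \tag{7}$$
For $i=1$, apply (4) to each of any $p$ rows and sum the squares. For $i=2$, note that $\mathsf N=\|\cdot\|_{\mathcal T_2}$.

For $0\preceq Q\preceq I$, define
$$h_Z(Q)=\max_{F\in\mathcal F_i}\operatorname{tr}\big(FZ(I-Q)Z^*\big).$$
This is convex in $Q$, and it equals $\mathsf N(Z(I-Q))^2$ when $Q$ is a projection. Let $\widehat Q$ be the spectral projection of $Q$ for the eigenvalues at least $1/2$. Since $I-\widehat Q\preceq2(I-Q)$,
$$\operatorname{rank}\widehat Q\le2\operatorname{tr}Q,\qquad \mathsf N(Z(I-\widehat Q))^2\le2h_Z(Q). \tag{8}$$

The rule solves two convex programs, each to additive accuracy $\eta^2$.

1. Minimize $h_{\widetilde Y}(Q)$ over diagonal $Q$ with $0\preceq Q\preceq I$ and $\operatorname{tr}Q\le s_2$. Write $\widehat Q=\Pi_J$.
2. Minimize $h_{\widetilde Y\Pi_J}(Q)$ over $0\preceq Q\preceq\Pi_J$ with $\operatorname{tr}Q\le r$. Write $\widehat Q=P_W$, and return $W$.

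By (8), $|J|\le2s_2$ and $\dim W\le2r$. Also, $W$ is supported on $J$. The feasible sets are explicit and bounded, and evaluating the objective is a linear or semidefinite program. So the ellipsoid method [12] solves both programs in time polynomial in $n$ and $\log(2+\|Y\|_F/\eta)$.

### Verification of (5)

Put $\epsilon=\|Y-X\|_{\mathcal T}+\eta$. In the first program, the coordinate projection onto the nonzero columns of $X$ is feasible, and it satisfies $X(I-Q)=0$. In the second, the projection onto the range of $(X\Pi_J)^*$ is feasible, and it satisfies $X\Pi_J(I-Q)=0$.

By (7), both optimal values are therefore at most $4\|Y-X\|_{\mathcal T}^2$. The computed values are at most $4\epsilon^2$, so (8) gives
$$\mathsf N(\widetilde Y(I-\Pi_J))\le3\epsilon,\qquad \mathsf N(\widetilde Y\Pi_J(I-P_W))\le3\epsilon .$$
Multiply the decomposition $X=(X-\widetilde Y)+\widetilde Y(I-\Pi_J)+\widetilde Y\Pi_J$ on the right by $I-P_W$. This yields $\mathsf N(X(I-P_W))\le8\epsilon$. Now (6) gives (5), and Lemma 4 proves the main assertion.

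Finally, let $r=1$, $X\ne0$ and $\|z\|+\eta\le\mu\|X\|_F/320$. Then $\|X_3-X\|_F\le\|X\|_F/4$. A leading left singular vector $x$ of $X_3$ is $s_1$-sparse, and
$$\|X^*x\|\ge\|X_3\|-\|X_3-X\|\ge\|X\|_F/2.$$
The second phase restarts the iteration with the rule of Lemma 5. Lemma 4 then applies with $\mu=1$ and $\eta=0$. ∎

## 5. Proof of Theorem 2

### The algorithm

Write $T_k(y)=H_k(y)/\|H_k(y)\|$, discarding any zero vector that occurs. Form
$$Y=\frac{\sqrt m}{\|b\|}\mathcal A^*b,\qquad B_1=YY^*-n_2I,\qquad B_2=Y^*Y-n_1I.$$
We keep a list of *left* vectors in $\mathbb F^{n_1}$ and *right* vectors in $\mathbb F^{n_2}$.

1. Start with all coordinate vectors on both sides.
2. For $j=1,\dots,\lceil\log_2s\rceil$, put $k=\min(2^j,s)$ and update the list as follows.
   * Replace each left vector $x$ by the right vector $T_k(Y^*x)$ and the left vector $T_k(B_1x)$.
   * At the same time, replace each right vector $y$ by the left vector $T_k(Yy)$ and the right vector $T_k(B_2y)$.
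3. For $i=1,2$, add $T_s$ of an eigenvector for the largest eigenvalue of $B_i$.
4. Replace every right vector $y$ by $T_s(Yy)$. Select the vector $x$ in the list that maximizes $\|Y^*x\|_{[s]}$.
5. Run the iteration of Section 3 with the rule of Lemma 5 for this $x$, taking $r=1$ and $s_i=\min(s,n_i)$.

The list never has more than $2sn+2$ members, so the running time is polynomial.

By scaling, assume $X=uv^*$. Since $\Gamma\ge s$, (3) and (G3) give (2) for $\mathcal T_0$ and $\delta=1/20$, except with probability $4e^{-cm}$. By Lemmas 4 and 5, it remains to prove that step 4 selects a vector with $|\langle u,x\rangle|\ge1/4$.

### Reduction to a spiked matrix

Let $w=\mathcal A(X)$, and write $M_l=\overline{w_l}X+M_l^\perp$ with $M_l^\perp$ orthogonal to $X$. By the assumption on the noise, the matrices $M_l^\perp$ are independent of $(w,z)$. Introduce an independent standard Gaussian scalar $g$. Conditionally on $(w,z)$ with $b\neq0$, the matrix
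$$G=\frac{\sqrt m}{\|b\|}\sum_lb_lM_l^\perp+gX$$
is standard Gaussian, and
$$Y=\lambda uv^*+G,\qquad \lambda=\sqrt m\,\langle w,b\rangle/\|b\|-g .$$

Except with probability $Ce^{-cm}$, we have $\|w\|\ge0.9$ and $|g|\le\sqrt m/5$. If also $\|z\|\le\|w\|/10$, then $|\langle w,b\rangle|/\|b\|\ge\frac9{11}\|w\|$. Hence $\Lambda:=|\lambda|\ge\sqrt m/2$.

Apply (G1) with $t=C\sqrt{kL}$, and take a union bound over supports and over $1\le k\le n$. For an absolute constant $K\ge1$, put $\tau_k=K\sqrt{kL}$. With probability at least $1-n^{-10}/2$, for every $k$ and every $k$-sparse unit vector $x$,
$$\|G^*x\|_{[k]}\le\tau_k,\qquad \|Gv\|_{[k]}\le\tau_k,\qquad \|(GG^*-n_2I)x\|_{[k]}\le K\big(\sqrt{n_2kL}+kL\big), \tag{9}$$
and the same bounds hold with the two sides exchanged.

For $C$ large enough, the failure probabilities sum to at most $n^{-10}$. From here the argument is deterministic, so the dependence between $\lambda$ and $G$ does not matter. Put $\beta=1/100$. The hypothesis $m\ge C\Gamma L$ gives
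$$\tau_k\le\beta\Lambda\sqrt{\Phi_u(k)\Phi_v(k)}\qquad(1\le k\le s). \tag{10}$$

### Good vectors

Call a $k$-sparse left unit vector $x$ **$k$-good** if $|\langle u,x\rangle|^2\ge\Phi_u(k)/4$. Define $k$-good right vectors in the same way, using $v$.

We use the following observation. If $a$ is a unit vector, $\gamma\ne0$ and $\|e\|_{[k]}\le|\gamma|\,\|a\|_{[k]}/4$, then
$$|\langle a,T_k(\gamma a+e)\rangle|\ge\|a\|_{[k]}/2. \tag{11}$$
Indeed, with $x=T_k(\gamma a+e)$,
$$|\gamma|\,\|a\|_{[k]}-\|e\|_{[k]}\le\|\gamma a+e\|_{[k]}=\langle x,\gamma a+e\rangle\le|\gamma|\,|\langle a,x\rangle|+\|e\|_{[k]}.$$

We claim that the list contains an $s$-good vector after step 3. Note that if $\Phi_u(k)\ne\|u\|_{[k]}^2$, then $k<n_1$ and $\Phi_u(k)=\sqrt{k/n_1}$. The same holds for $v$.

**Case 1: for every $k\le s$, either $\Phi_u(k)=\|u\|_{[k]}^2$ or $\Phi_v(k)=\|v\|_{[k]}^2$.**

Then some coordinate vector is $1$-good. We show that each round of step 2 preserves the existence of a good vector. By symmetry, suppose the left vector $x$ is $k'$-good and the next level is $k$, where $k'\le k\le2k'$. Put
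$$\phi=\Phi_u(k),\qquad\psi=\Phi_v(k),\qquad\alpha=|\langle u,x\rangle| .$$
Since $\Phi_u(k)\le2\Phi_u(k')$, we have $\sqrt\phi\le3\alpha$.

Suppose first that $\psi=\|v\|_{[k]}^2$. We have $Y^*x=\bar\lambda(u^*x)v+G^*x$. By (9) and (10), $\|G^*x\|_{[k]}\le3\beta\Lambda\alpha\sqrt\psi$. So (11) shows that $T_k(Y^*x)$ is $k$-good.

Otherwise $\psi=\sqrt{k/n_2}$ and $\phi=\|u\|_{[k]}^2$. Expand $B_1x=\gamma u+e$, where
$$\gamma=\Lambda^2u^*x+\lambda(Gv)^*x,\qquad e=\bar\lambda(u^*x)Gv+(GG^*-n_2I)x .$$
By (9) and (10), $|\gamma|\ge\Lambda^2\alpha-\Lambda\tau_k\ge(1-3\beta)\Lambda^2\alpha$. Since $\sqrt{n_2k}=k/\psi$ and $\psi\le1$,
$$\|e\|_{[k]}\le\Lambda\alpha\tau_k+\frac{2\tau_k^2}{\psi}\le\beta\Lambda^2\alpha\sqrt\phi+2\beta^2\Lambda^2\phi\le2\beta\Lambda^2\alpha\sqrt\phi .$$
So (11) shows that $T_k(B_1x)$ is $k$-good. This completes the induction.

**Case 2: for some $k\le s$, neither equality holds.**

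Then $\Phi_u(k)\Phi_v(k)=k/\sqrt{n_1n_2}$, and (10) gives $K^2L\sqrt{n_1n_2}\le\beta^2\Lambda^2$. By symmetry, assume $n_1\le n_2$. Using (9) at level $n_1$,
$$\|B_1-\Lambda^2uu^*\|\le2\Lambda K\sqrt{n_1L}+2KL\sqrt{n_1n_2}\le(2\beta+2\beta^2)\Lambda^2\le0.021\Lambda^2 .$$
Let $x$ be a top unit eigenvector of $B_1$. Comparing $x^*B_1x$ with $u^*B_1u$ gives $|\langle u,x\rangle|^2\ge0.958$. Thus $x=\gamma u+e$ with $\|e\|\le|\gamma|/4$, and (11) shows that $T_s(x)$ is $s$-good. The claim follows.

### Selection

At level $s$ we have $\Phi_u(s)=\Phi_v(s)=1$ and $\tau_s\le\beta\Lambda$. If the $s$-good vector is a right vector $y$, then (9) and (11) show that $T_s(Yy)$ is $s$-good. So the final list contains a vector with $|\langle u,x\rangle|\ge1/2$.

By (9), every vector $x$ in that list satisfies
$$\big|\,\|Y^*x\|_{[s]}-\Lambda|\langle u,x\rangle|\,\big|\le\beta\Lambda .$$
The selected vector therefore has $|\langle u,x\rangle|\ge1/2-2\beta\ge1/4$. ∎

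## 6. Proof of Theorem 3

All tensor norms in this section are Euclidean.

It suffices to prove the bound for one distribution of $X$ supported on the orbit $\{(O_1u)(O_2v)^*\}$. The uniform distribution is a mixture of the images of that distribution under the maps $Z\mapsto O_1ZO_2^*$. Applying such a map to $X$ and to every $M_l$ preserves $b$, the law of $\mathcal A$, polynomial degrees and the loss.

Over $\mathbb C$, the orbit contains a matrix with real factors, so we may take $X$ real. The data then consist of $2m$ independent real measurements with the same relative noise level, and replacing $f$ by $\operatorname{Re}f$ does not increase the loss. We therefore assume $\mathbb F=\mathbb R$. Write $\theta=\operatorname{vec}X$, and use $e,e_1,e_2,\dots$ for coordinates of $\theta$.

### A cumulant bound for Gaussian measurements

**Lemma 6.** Let $\theta$ be any random unit vector independent of $(\mathcal A,z)$, and let $\kappa_j$ be its $j$th cumulant tensor. Every vector-valued polynomial $f$ of degree at most $D$ in $(\mathcal A,b)$ satisfies $\mathbb E\|f-\theta\|^2\ge1-\rho^2$, where
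$$\rho=\sum_{0\le d\le D/2}(36m/\sigma^4)^{d/2}\,\|\kappa_{d+1}\| .$$

*Proof.* Rescale the data by $\sqrt m$. Given $\theta$, they are $m$ independent centered Gaussian vectors $(a_l,y_l)$ with covariance
$$\Omega_\theta=\begin{pmatrix}I&\theta\\ \theta^\top&1+\sigma^2\end{pmatrix}.$$
Use this formula to define an expectation $\mathbb E_\theta$ for all $\|\theta\|^2<1+\sigma^2$, keeping the lower right entry fixed. When $\|\theta\|=1$, the only nontrivial $2\times2$ block has determinant $\sigma^2$ and trace at most $3$. Hence $\Omega_\theta\succeq(\sigma^2/3)I$.

Let $g$ be a scalar polynomial of degree at most $D$ in the data. By Wick's formula, $\bar g(\theta)=\mathbb E_\theta g$ is a polynomial of degree at most $D/2$. Differentiating a Gaussian expectation with respect to its covariance gives
$$\frac{\partial\bar g}{\partial\theta_e}=\sum_{l=1}^m\mathbb E_\theta\frac{\partial^2g}{\partial a_{le}\,\partial y_l}.$$
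Iterate this identity $d$ times and apply Cauchy–Schwarz to the $m^d$ terms. This gives
$$\|\nabla^d\bar g(\theta)\|^2\le m^d\,\|\mathbb E_\theta\nabla^{2d}g\|^2 .$$

For a polynomial $h$ of a standard Gaussian vector, Parseval's identity for the Hermite expansion reads $\mathbb Eh^2=\sum_j\|\mathbb E\nabla^jh\|^2/j!$. Apply it after whitening the data. For $\|\theta\|=1$, we get $\|\mathbb E_\theta\nabla^{2d}g\|^2\le(3/\sigma^2)^{2d}(2d)!\,\mathbb E_\theta g^2$. Since $(2d)!\le4^d(d!)^2$,
$$\|\nabla^d\bar g(\theta)\|^2\le(d!)^2(36m/\sigma^4)^d\,\mathbb E_\theta g^2. \tag{12}$$

Next, every polynomial $q$ satisfies the classical cumulant expansion
$$\mathbb E[\theta_eq(\theta)]=\sum_{d\ge0}\frac1{d!}\sum_{e_1,\dots,e_d}(\kappa_{d+1})_{e,e_1,\dots,e_d}\ \mathbb E\,\partial_{e_1}\cdots\partial_{e_d}q(\theta).$$
To check it, put $M(t)=\mathbb E\exp\langle t,\theta\rangle$ and compare Taylor coefficients in $\partial_eM=M\,\partial_e\log M$.

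Apply the expansion to $q=\bar f_e$ and sum over $e$. By Cauchy–Schwarz, Jensen's inequality and (12),
$$\mathbb E\langle f,\theta\rangle\le\rho\,(\mathbb E\|f\|^2)^{1/2}.$$
Therefore $\mathbb E\|f-\theta\|^2\ge\mathbb E\|f\|^2-2\rho(\mathbb E\|f\|^2)^{1/2}+1\ge1-\rho^2$. ∎

### A distribution adapted to the signal

We leave the $k$ largest coordinates in place and shuffle the others in independent blocks.

**Lemma 7.** Let $x\in\mathbb R^N$ be a unit vector, let $k\ge1$, and put $\phi=\Phi_x(k)$. There is a random signed permutation of $x$ which, after zero coordinates are appended, is a finite sum $\sum_ax_a$ with the following properties. The $x_a$ are independent and lie in fixed, mutually orthogonal subspaces. There are weights $\pi_a\in(0,1]$ such that
$$\sum_a\pi_a\le12k,\qquad \|\mathbb E\,x_a^{\otimes j}\|^2\le\pi_a(2\phi/k)^j\quad\text{for all }j\ge1 .$$

*Proof.* A deterministic vector $h$ is a sum of $k$ orthogonal vectors, each of squared norm $\|h\|^2/k$. To see this, take the span of $h$ and $k-1$ new coordinate vectors, and choose an orthonormal basis in which $h$ has equal coordinates. We give each such piece weight $1$.

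If $k>N/4$, then $\phi\ge1/2$. Splitting $h=x$ in this way proves the lemma.

Now suppose $k\le N/4$. Split $h=H_k(x)$ in the same way; its pieces have squared norm at most $\phi/k$. Put $q=\lceil k/\phi\rceil\le2k/\phi$. Since $\phi\ge\sqrt{k/N}$ and $N\ge4$,
$$q\le N/2+1\le3N/4\le N-k.$$
Deal the remaining $N-k$ coordinates cyclically into $q$ blocks, in decreasing order of modulus. Each block has size
$$N_a\ge\lfloor(N-k)/q\rfloor\ge3N/(8q).$$

The first entry of a block has square at most $\phi/k$. The square of each later entry is at most the mean square of the preceding round of $q$ entries. So each block has squared norm at most $\phi/k+1/q\le2\phi/k$.

Apply an independent uniform signed permutation within each block. Call the resulting vector $x_a$, and put $\pi_a=1/N_a$. Then $\mathbb Ex_a=0$. For an independent copy $x_a'$, we have $\mathbb E\langle x_a,x_a'\rangle^2=\|x_a\|^4/N_a$. Thus, for $j\ge2$,
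$$\|\mathbb E\,x_a^{\otimes j}\|^2=\mathbb E\langle x_a,x_a'\rangle^j\le\|x_a\|^{2j}/N_a .$$
The total weight is at most $k+8q^2/(3N)\le k+32k^2/(3\phi^2N)\le12k$. ∎

### Bounding the cumulants

Let $k\le s$ attain the maximum defining $\Gamma$, and put $\phi=\Phi_u(k)$ and $\psi=\Phi_v(k)$. Apply Lemma 7 independently to $u$ and $v$. This gives vectors $x_a$ and $y_b$, with weights $\pi_a$ and $\pi'_b$. Take
$$\theta=\sum_{a,b}x_a\otimes y_b .$$
It lies in the required orbit. The appended zero coordinates do not change the norms of its cumulants.

By multilinearity,
$$\kappa_j=\sum_{a_1,b_1,\dots,a_j,b_j}\kappa(x_{a_1}\otimes y_{b_1},\dots,x_{a_j}\otimes y_{b_j}). \tag{13}$$
The summands lie in mutually orthogonal subspaces, so their squared norms add.

Associate with each summand the bipartite multigraph with edges $(a_1,b_1),\dots,(a_j,b_j)$. If it is disconnected, the arguments split into two independent groups and the cumulant vanishes. If it is connected, it has at most $j+1$ vertices.

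Expand one summand by the moment–cumulant formula. This is a sum over partitions $\mathcal P$ of $\{1,\dots,j\}$, with coefficients $\pm(|\mathcal P|-1)!$ whose absolute values sum to at most $j^j$. By independence, each term is a tensor product of moment tensors of individual vectors $x_a$ and $y_b$, up to a reordering of the factors. Every vertex occurs at least once, and the orders sum to $j$ on each side.

Since the weights are at most $1$, Lemma 7 bounds the squared norm of the summand by
$$j^{2j}\Big(\frac{4\phi\psi}{k^2}\Big)^j\prod_a\pi_a\prod_b\pi'_b,$$
where the products run over the distinct vertices of the graph.

The sequences $(a_i)$ and $(b_i)$ have at most $j^{2j}$ patterns of equalities. For a connected pattern, the product of the weights, summed over all labelings, is at most $(12k)^{j+1}$. Since $\phi\psi/k=1/\Gamma$, equation (13) gives
$$\|\kappa_j\|^2\le12k\,(48j^4/\Gamma)^j .$$

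Insert this in Lemma 6, and note that $d+1\le D$ for every integer $d\le D/2$:
$$\rho\le24\sqrt{k/\Gamma}\ \sum_{d\ge0}(d+1)^2\Big(\frac{1728\,D^4m}{\sigma^4\Gamma}\Big)^{d/2}.$$
For $c$ small enough, the fraction in parentheses is at most $1/100$, and the series is at most $1.51$. Hence $\rho^2\le1400k/\Gamma\le1400s/\Gamma$. ∎
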